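\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\wh}{\widehat}

\title{Admissible groups by patching on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a one-variable function field over a complete discretely valued field whose residue field is algebraically closed. Harbater, Hartmann and Krashen determined which finite groups of order prime to the residue characteristic are Galois groups of maximal subfields of central division algebras over $F$. We give a short proof of their theorem. Both implications come from one statement about gluing vector spaces over the projective line, which is proved here. We use neither resolution of singularities, nor the unramified Brauer group, nor any period-index theorem.
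\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ is called \textit{admissible} over a field $F$ if some finite dimensional division algebra with center $F$ has a maximal subfield that is Galois over $F$ with group $G$. Such an algebra is a crossed product, so it has an explicit presentation in terms of the subfield and a $2$-cocycle of $G$.

The notion is due to Schacher \cite{Sch68}. He showed that a group admissible over $\Q$ has metacyclic Sylow subgroups, and he conjectured the converse, which Sonn \cite{Son83} proved for solvable groups. Over certain function fields, Harbater, Hartmann and Krashen found an exact answer \cite[Theorem~4.5]{HHK11}. Our purpose is to give a simpler proof of it (see Theorem~\ref{main}):

\begin{thm*}
Let $K$ be a complete discretely valued field with algebraically closed residue field $k$, and let $F/K$ be finitely generated of transcendence degree one. Suppose that $G$ is a finite group and $\cha(k)\nmid |G|$. Then $G$ is admissible over $F$ exactly when all its Sylow subgroups are abelian of rank at most~$2$.
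\end{thm*}

In \cite{HHK11} both directions start from a regular model of $F$, supplied by resolution of singularities. The forward direction then analyzes the ramification of Brauer classes. It relies on purity, on the vanishing of the Brauer group of the model \cite{COP02}, and on the equality of period and index \cite{HHK09,Lie11}. The converse uses the patching theorems of \cite{HH10} on the model, together with embedding and conjugacy theorems for commutative subalgebras. An expository account is \cite{HH12}.

Several later papers extend the theorem. Neftin and Paran \cite{NP10} treated two-dimensional complete local domains, patching algebras by means of common bases. Davidov \cite{Dav23} allowed $\cha(k)$ to divide $|G|$ in equal characteristic. Reddy and Suresh \cite{RS13} obtained necessary conditions for arbitrary $k$ from a local-global principle for the index. Theirs is the earlier argument closest to our forward direction. It uses a normal crossings model, the local structure of Brauer classes on such a model, and \cite[Theorem~5.1]{HHK09}.

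We regard every algebra as an algebra over a rational subfield $K(x)$ of $F$, and we patch only on the $x$-line. For the forward direction, suppose that a $p$-group $P$ is the Galois group of a maximal subfield of $D$, but is not abelian of rank at most~$2$. Then $P$ is not the inertia group of any valuation. By compactness it acts without fixed points on some model, whose singularities do not matter. For suitable $x$, this makes $D$ a $p\times p$ matrix ring on every patch. The modules of column vectors then glue to a nonzero $D$-module smaller than $D$, which is absurd.

For the converse we keep the plan of \cite{HHK11}. Each Sylow subgroup is placed at its own point, inside a symbol algebra that a rank two valuation shows to be a division algebra. Here an approximation argument replaces the regular parameters, so any $x$ will do. The algebra and its subfield are written down explicitly and patched in one step.

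Apart from basic facts on complete rings, projective schemes and finite dimensional algebras (see \cite{Pie82} for the last), we quote three classical results.
\begin{itemize}
\item[(A)] (Zariski) Let $T$ be a subring of a field $E$. The set of valuation rings $O$ of $E$ containing $T$ is quasi-compact in the topology generated by the sets $\{O: f\in O\}$, $f\in E$ \cite[Theorem~10.5]{Mat86}.
\item[(B)] A henselian valuation of a field extends to every finite dimensional division algebra over that field, with finite ramification index and residue degree \cite[\S2]{Wad02}.
\item[(C)] (Tsen) If $k$ is algebraically closed, every finite dimensional division algebra over $k(x)$ is commutative \cite[\S6.2]{GS06}.
\end{itemize}

Section~\ref{sec_line} proves the patching statement and deduces a local-global principle. Section~\ref{sec_forward} proves the forward direction of the theorem, and Section~\ref{sec_converse} the converse.

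\section{Patching on the Line}\label{sec_line}

This section contains all the patching that we need. Its first two results are known \cite{HH10}, and their proofs follow the method of Weierstrass preparation and Cartan's lemma used in \cite{HV96,HJ98}.

From now on $K$ and $k$ are as in the theorem, $T$ is the valuation ring of $K$, and $t$ is a uniformizer. Put $L=K(x)$. For $c\in k$ choose a lift $\tilde c\in T$ and let $x_c=x-\tilde c$; also let $x_\infty=1/x$. For $c\in\P^1(k)$, let $L_c$ be the fraction field of $R_c=T[[x_c]]$. Let $\wh L_c$ be the completion of $L_c$ for the $t$-adic valuation, and $\wh R_c$ its valuation ring.

Given a finite set $S\subset\P^1(k)$ containing $\infty$, put $U=\P^1_k\smallsetminus S$ and let $R_U$ be the $t$-adic completion of $T[x_c^{-1}:c\in S]$. Modulo $t$, the natural maps $R_U\to\wh R_c\leftarrow R_c$ become the inclusions
\[k[U]\subset k((x_c))\supset k[[x_c]].\]
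So they are injective, and the fraction field $L_U$ of $R_U$ embeds in each $\wh L_c$.

\begin{lem}\label{intersect}
If $f\in L_U$ lies in $L_c$ for every $c\in S$, then $f\in L$.
\end{lem}

\begin{proof}
Let $R$ be $R_U$ or $R_c$, and let $g\in R\smallsetminus tR$. The ring $R/gR$ is $t$-adically complete and has finite dimension modulo $t$, so it is a finite $T$-module. Hence $g$ divides a monic polynomial over $T$ in $x$, respectively in $x_c$. After multiplying $f$ by a nonzero element of $T[x]$, we may therefore assume that $f\in R_U$ and that $f\in R_c[x_c^{-1}]$ for all $c\in S$.

The polar part of $f$ at $c$ belongs to $T[x_c^{-1}]$, which is contained in $L$, in $R_U$, and in $R_{c'}$ for $c'\ne c$. Subtracting the polar parts, we may assume that $f$ lies in $R_U$ and in $R_c$ for all $c\in S$. Its reduction modulo $t$ has no poles on $\P^1_k$, so $f=\alpha+tf_1$ with $\alpha\in T$ and with $f_1$ again in all these rings. Iterating gives $f\in T$.
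\end{proof}

\begin{prop}\label{patch}
Let $V_U$ and $V_c$ $(c\in S)$ be finite dimensional vector spaces over $L_U$ and $L_c$, with identifications $V_U\otimes_{L_U}\wh L_c=V_c\otimes_{L_c}\wh L_c$. Then
\[V=\{v\in V_U : v\in V_c\text{ for all }c\in S\}\]
has an $L$-basis that is also a basis of $V_U$ and of each $V_c$.
\end{prop}

\begin{proof}
Write $V_U=L_U^d$ and $V_c=g_cL_c^d$ with $g_c\in\GL_d(\wh L_c)$. Since $L_c$ is dense in $\wh L_c$, we can multiply $g_c$ on the right by an element of $\GL_d(L_c)$ so that $g_c\in 1+t\Mat_d(\wh R_c)$. Consider the $T$-linear map
\[\Mat_d(R_U)\times\prod_{c\in S}\Mat_d(R_c)\longrightarrow\prod_{c\in S}\Mat_d(\wh R_c)\]
that sends $(h,(h_c))$ to $(h-g_ch_c)$. It is surjective modulo $t$, because functions in $k[U]$ have arbitrary polar parts along $S$. By completeness it is surjective. A preimage of $((g_c-1)/t)$ satisfies
\[1+th=g_c(1+th_c)\qquad\text{for all }c\in S.\]
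The matrices $1+th$ and $1+th_c$ are invertible, so the columns of $1+th$ are a basis of $V_U$ and of each $V_c$. By Lemma~\ref{intersect}, a vector lies in $V$ exactly when its coordinates in this basis lie in $L$.
\end{proof}

Because $V$ is an intersection, it inherits any multiplication or any operators that are given compatibly on $V_U$ and the $V_c$.

We will also let $U$ shrink. Let $L_\eta$ be the union of all the fields $L_U$, taken inside $\wh L_\infty$. The next observation appears in \cite[\S3.2]{HHK14}.

\begin{lem}\label{hensel}
The $t$-adic valuation of $L_\eta$ is henselian, with residue field $k(x)$.
\end{lem}

\begin{proof}
An element of $R_U\smallsetminus tR_U$ becomes a unit once the zeros of its reduction are removed from $U$. So the valuation ring is $\bigcup R_U$, with residue field $k(x)$. Suppose that $\alpha$ is a simple root modulo $t$ of a monic polynomial $\varphi$ over this ring. For small $U$, both $\alpha$ and $\varphi$ are defined over $R_U$, and $\varphi'(\alpha)\in R_U^\times$. Newton's iteration then converges to a root in $R_U$.
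\end{proof}

For an $L$-algebra $A$ we write $A_c$, $A_U$, $A_\eta$ and $\wh A_c$ for its base changes to $L_c$, $L_U$, $L_\eta$ and $\wh L_c$. Call a ring $A$ a \textit{$p\times p$ matrix ring} if $A\cong\Mat_p(B)$ for some ring $B$. This says that $A$ contains a full system of $p\times p$ matrix units, or equivalently that $A\cong M^p$ for some left $A$-module $M$.

The following is a form of the local-global principle for the index; compare \cite[Theorem~5.1]{HHK09}, \cite[\S9]{HHK15a} and \cite[\S4.2]{HHK15b}. Patching modules gives it at once.

\begin{prop}\label{localglobal}
Let $D$ be a finite dimensional $L$-algebra and $p$ a prime. If $D_\eta$ and all $D_c$, $c\in\P^1(k)$, are $p\times p$ matrix rings, then $D$ is not a division ring.
\end{prop}

\begin{proof}
The matrix units of $D_\eta$ lie in some $D_U$. Write $D_U\cong M_U^p$ and $D_c\cong M_c^p$ as left modules. By the Krull--Schmidt theorem, $M_U$ and $M_c$ become isomorphic as modules over $\wh D_c$. Choose such an isomorphism for each $c\notin U$. Proposition~\ref{patch} yields a $D$-module of $L$-dimension $(\dim_L D)/p$. A division ring has no such module.
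\end{proof}

\section{Inertia Groups and Admissibility}\label{sec_forward}

In this section we prove the forward direction of the theorem (Proposition~\ref{forward}) by checking the two hypotheses of Proposition~\ref{localglobal}.

Let $F$ be as in the theorem and let $p\neq\cha(k)$ be a prime. In the next three lemmas, $D$ is a central division algebra over $F$, and $E$ is a maximal subfield that is Galois over $F$ with group a $p$-group $P$. By the Skolem--Noether theorem, each element of $P$ is induced by conjugation by an element of $D^\times$. By Hensel's lemma, $T$ contains the full group $\mu$ of $|P|$-th roots of unity, and differences of distinct elements of $\mu$ are units of $T$.

We first recall the standard description of tame inertia.

\begin{lem}\label{inertia}
Let $O\supseteq T$ be a valuation ring of $E$, with maximal ideal $\m$ and value group $\Gamma$. Then the inertia group
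\[I=\{\sigma\in P:\sigma f-f\in\m\text{ for all }f\in O\}\]
is abelian of rank at most $2$, and it is cyclic if $\Gamma$ is. It commutes with every $\tau\in P$ that preserves $O$.
\end{lem}

\begin{proof}
An element of $P$ that preserves $O$ acts trivially on the ordered group $\Gamma$, as it has finite order. So for $\sigma\in I$ and $f\in E^\times$ we can form the residue $\langle\sigma,f\rangle$ of $\sigma f/f$. This pairing is multiplicative in both variables and trivial for $f\in O^\times$. It thus defines a homomorphism $I\to\Hom(\Gamma,\mu)$. This is injective, since each $\sigma\ne1$ has an eigenvector in $E$ with eigenvalue in $\mu\smallsetminus\{1\}$.

Elements of $E$ whose values are linearly independent modulo those of $K$ are algebraically independent over $K$. Hence the torsion-free group $\Gamma$ has rational rank at most $2$, and $|\Gamma/p\Gamma|\le p^2$. This gives the assertions on the rank of $I$. Finally, $\tau$ acts trivially on $\Gamma$ and on $\mu$, so $\langle\tau\sigma\tau^{-1},f\rangle=\langle\sigma,f\rangle$ for all $f$. Thus $\tau\sigma\tau^{-1}=\sigma$.
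\end{proof}

Next we choose the coordinate $x$. We use Zariski's device of passing from valuations to a model by compactness.

\begin{lem}\label{closed}
Suppose that $P$ is not abelian of rank at most $2$. Then there is an $x\in F$, transcendental over $K$, such that $D_c=D\otimes_{K(x)}L_c$ is a $p\times p$ matrix ring for every $c\in\P^1(k)$.
\end{lem}

\begin{proof}
By Lemma~\ref{inertia}, no valuation ring $O\supseteq T$ of $E$ has inertia group $P$. So each such $O$ contains a pair of elements of the form $f$, $(\sigma f-f)^{-1}$ with $\sigma\in P$. By (A), there is a finite set $\Phi\subset E^\times$ such that every $O$ contains such a pair from $\Phi$. Enlarge $\Phi$ so that it is $P$-stable and generates $E$ over $K$. Let $Y$ be the reduced closure of the image of the map $\Spec E\to(\P^1_T)^\Phi$ whose coordinates are the elements of $\Phi$. This is an integral projective $T$-curve with function field $E$, and $P$ acts on it by permuting coordinates.

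We claim that $P$ fixes no closed point $Q$ of $Y$. Choose a valuation ring $O$ of $E$ dominating $\mathcal O_{Y,Q}$. For $g\in\Phi$, one of $g,g^{-1}$ lies in $\mathcal O_{Y,Q}$, so domination gives $\Phi\cap O\subseteq\mathcal O_{Y,Q}$. Hence $\mathcal O_{Y,Q}$ contains a pair $f$, $(\sigma f-f)^{-1}$. If $\sigma$ fixed $Q$, it would act trivially on the residue field $k$ of $Q$. Then $\sigma f-f$ would vanish at $Q$ and could not be invertible there. This proves the claim.

The quotient $Y/P$ is a projective $T$-curve with function field $F$. Embed it in a projective space over $T$, and choose two linear forms with no common zero on its closed fiber. By properness they have no common zero on $Y/P$, so their ratio $x\in F$ defines a finite morphism $Y/P\to\P^1_T$.

Pull back the finite $P$-invariant morphism $Y\to\P^1_T$ to $\Spec R_c$. We obtain a finite $R_c$-algebra $B$ with $B\otimes_{R_c}L_c=E_c$. Since $R_c$ is complete and local, $B$ is a product of local rings, one for each point $Q$ of $Y$ above $c$. This gives orthogonal idempotents $e_Q\in E_c$ with sum $1$, which $P$ permutes as it permutes the points $Q$. Thus $D_c=\bigoplus_Q D_ce_Q$. Points in the same orbit give idempotents conjugate under $D^\times$, and hence isomorphic summands. By the claim, every orbit has length divisible by $p$. Therefore $D_c\cong M^p$ for some module $M$.
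\end{proof}

At the generic point any coordinate works. The argument is a direct version of what is shown with residue maps in \cite[Lemma~3.4]{RS13}.

\begin{lem}\label{generic}
Suppose that $P$ is not abelian of rank at most $2$. Then $D_\eta=D\otimes_{K(x)}L_\eta$ is a $p\times p$ matrix ring for every $x\in F$ transcendental over $K$.
\end{lem}

\begin{proof}
Modulo a nilpotent ideal, $D_\eta$ is the product of the algebras $D'=D\otimes_FF'$, where $F'$ runs over the residue fields of the artinian ring $F_\eta$. Matrix units lift modulo nilpotent ideals, and each $D'$ is central simple of $p$-power degree. So it suffices to show that no $D'$ is a division algebra.

Suppose that one is. By Lemma~\ref{hensel} and (B), the valuation of $L_\eta$ extends to a discrete valuation $w$ of $D'$. Its residue ring is commutative by (C). The normalizer $H$ of $E$ in $D^\times$ maps onto $P$, so $P$ preserves $w|_E$. By Lemma~\ref{inertia}, the inertia group $I$ of $w|_E$ is cyclic and central in $P$. Conjugation by an element of value zero is trivial on the commutative residue ring, so the kernel of $w|_H$ maps into $I$. Hence $P/I$ is a quotient of the cyclic group $w(H)$. So $P$ is abelian of rank at most $2$, contrary to hypothesis.
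\end{proof}

\begin{prop}\label{forward}
If a finite group $G$ is admissible over $F$ and $p\ne\cha(k)$, then each Sylow $p$-subgroup $P$ of $G$ is abelian of rank at most $2$.
\end{prop}

\begin{proof}
Let $E$ be a $G$-Galois maximal subfield of a central division algebra $D$ over $F$. The centralizer of $E^P$ in $D$ is a division algebra with center $E^P$ and maximal subfield $E$. Replacing $F$ by $E^P$, we may assume that $G=P$. If $P$ were not abelian of rank at most $2$, Lemmas~\ref{closed} and~\ref{generic} would contradict Proposition~\ref{localglobal}.
\end{proof}

\section{Symbol Algebras and Admissibility}\label{sec_converse}

We now prove the converse. We attach an explicit algebra to each Sylow subgroup, choose its parameters so that it splits on the overlap but not on its own patch, and apply Proposition~\ref{patch}.

Let $G$ have order $n$, where $\cha(k)\nmid n$. Fix any $x\in F$ transcendental over $K$, so that $F$ is finite over $L=K(x)$. The rings $F_c$, $F_U$ and $\wh F_c$ need not be fields. By a \textit{pair} over a commutative $F$-algebra $R$ we mean an $R$-algebra together with a commutative subalgebra on which $G$ acts by $R$-algebra automorphisms. The \textit{split pair} is $\Mat_n(R)$ with its diagonal subalgebra, where the diagonal entries are indexed by $G$ and permuted by left translation.

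Let $P\subseteq G$ be abelian of rank at most $2$ and of order $m$. Identify $P$ with a product $\mu_q\times\mu_r$ of groups of roots of unity in $T$, so $m=qr$, and fix a primitive $m$-th root of unity $\zeta\in T$. For $a,b\in R^\times$, the symbol algebra $(a,b)_R$ has the $R$-basis $y^iz^j$ $(0\le i,j<m)$ and the relations
\[y^m=a,\qquad z^m=b,\qquad yz=\zeta zy.\]
It is central simple if $R$ is a field. The elements $y^r$ and $z^q$ commute, and they generate a subalgebra
\[C\cong R[X_1,X_2]/(X_1^q-a,\ X_2^r-b)\]
on which $P$ acts by scaling the two generators. The group $G$ acts by left translation on
\[\Ind_P^GC=\{\phi:G\to C\mid \phi(g\sigma)=\sigma^{-1}\phi(g)\text{ for }g\in G,\ \sigma\in P\}.\]
Evaluation at fixed coset representatives identifies this algebra with $C^{n/m}$. Placing it on the diagonal, we get a pair
\[\mathcal A_R(a,b):\qquad \Ind_P^GC\ \subseteq\ \Mat_{n/m}\bigl((a,b)_R\bigr),\]
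whose formation commutes with base change.

\begin{lem}\label{split}
If $a$ and $b$ are $m$-th powers in $R$, then $\mathcal A_R(a,b)$ is isomorphic to the split pair.
\end{lem}

\begin{proof}
Rescaling $y$ and $z$ reduces us to $a=b=1$, and base change then reduces us to $R=F$. Now $C$ is the algebra of functions on $\mu_q\times\mu_r$. So $\Ind_P^GC$ has a basis of $n$ orthogonal idempotents that $G$ permutes simply transitively. A central simple algebra of degree $n$ with $n$ nonzero orthogonal idempotents is isomorphic to $\Mat_n(F)$. The idempotents decompose $F^n$ into lines, so in a suitable basis they are the diagonal matrix units.
\end{proof}

To choose $a$ and $b$, we use that $x_c/t$ is large for the $t$-adic valuation and small for the $x_c$-adic one. The last paragraph of the proof is the usual valuation criterion for symbol algebras \cite[Example~4.4]{Wad02}.

\begin{lem}\label{symbol}
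Let $c\in\P^1(k)$, and let $F'$ be a residue field of $F_c$. There are $a,b\in F_c^\times$ that are $m$-th powers in $\wh F_c$ and for which $(a,b)_{F'}$ is a division algebra.
\end{lem}

\begin{proof}
Order $\Z^2$ lexicographically, and define a valuation $v$ on $L_c\subset K((x_c))$ by giving a series with lowest term $\alpha x_c^i$ the value $(i,\ord_t\alpha)$. Extend $v$ to the finite extension $F'$. The value group $\Gamma$ contains $\Z^2$ with finite index, so it is free of rank two. Choose $a_0,b_0\in F_c$ whose images in $F'$ have values forming a basis of $\Gamma$. For a large multiple $N$ of $m$, put
\[a=a_0+(x_c/t)^N,\qquad b=b_0+(x_c/t)^N.\]
As $N$ grows, $(t/x_c)^Na$ and $(t/x_c)^Nb$ tend to $1$ in the finite dimensional $\wh L_c$-algebra $\wh F_c$. By the binomial series, $a$ and $b$ are therefore $m$-th powers of units of $\wh F_c$ when $N$ is large. In particular they are units of $F_c$. Since $v((x_c/t)^N)=(N,-N)$, we also have $v(a)=v(a_0)$ and $v(b)=v(b_0)$ when $N$ is large.

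Give a nonzero monomial $\lambda y^iz^j$ of $(a,b)_{F'}$ the value
\[v(\lambda)+\tfrac imv(a)+\tfrac jmv(b)\in\tfrac1m\Gamma.\]
Values add when monomials are multiplied, and the $m^2$ basis monomials have distinct values modulo $\Gamma$. So each nonzero element has a unique term of least value. In a product of two nonzero elements, the product of these terms has smaller value than any other product of terms, and so it cannot cancel. Thus $(a,b)_{F'}$ has no zero divisors.
\end{proof}

\begin{prop}\label{converse}
If $\cha(k)\nmid|G|$ and all Sylow subgroups of $G$ are abelian of rank at most $2$, then $G$ is admissible over $F$.
\end{prop}

\begin{proof}
We may assume that $n>1$. Choose a set $S\subset\P^1(k)$ that contains $\infty$ and has one point for each prime dividing $n$. Over $F_U$ take the split pair. If $c\in S$ corresponds to $p$, take over $F_c$ the pair $\mathcal A_{F_c}(a,b)$ attached to a Sylow $p$-subgroup $P$, with $F'$, $a$ and $b$ as in Lemma~\ref{symbol}. By Lemma~\ref{split}, we can identify these two pairs over $\wh F_c$.

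Apply Proposition~\ref{patch} to the algebras and to their subalgebras. Since the identifications are isomorphisms of pairs, the resulting intersections form a pair $E\subseteq A$ over $F$, and it induces the given pairs over $F_U$ and over each $F_c$. In particular it splits over a residue field of $F_U$. Hence $A$ is central simple of degree $n$ over $F$, the subalgebra $E$ has dimension $n$, and $G$ acts faithfully on $E$.

For each $p$, the algebra $A\otimes_FF'\cong\Mat_{n/|P|}((a,b)_{F'})$ has index $|P|$. So the index of $A$ is divisible by the order of every Sylow subgroup, and therefore by $n$. Thus $A$ is a division algebra. Its commutative subalgebra $E$ is then a field of degree $n$ with $n$ distinct $F$-automorphisms, that is, a maximal subfield with Galois group $G$.
\end{proof}

The two directions together give the theorem of \cite{HHK11}.

\begin{thm}\label{main}
Let $K$ be a complete discretely valued field with algebraically closed residue field $k$, and let $F/K$ be finitely generated of transcendence degree one. Suppose that $G$ is a finite group and $\cha(k)\nmid |G|$. Then $G$ is admissible over $F$ exactly when all its Sylow subgroups are abelian of rank at most~$2$.
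\end{thm}

\begin{proof}
The condition is necessary by Proposition~\ref{forward} and sufficient by Proposition~\ref{converse}.
\end{proof}

\end{document}
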